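\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\re}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\title[The sharp decay threshold for the three-form field]{The sharp decay threshold for the three-form field in eleven-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and scattering for the three-form field equation on $\re^{3+1}\times K$, for every closed $7$-manifold $K$, when the data are small in $H^s$, $s>11/2$, with a dyadically summable weight of order $1/2$. In particular, data supported in a ball of radius $R$ may have size $cR^{-1/2}$. This rate is optimal. For an analytic metric on $\mathbb T^7$ there are data of size $AR^{-1/2}$, satisfying the constraints, which send a fixed fraction of their energy to frequencies that tend to infinity with $A$.
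\end{abstract}
\maketitle

\section{Introduction}

Fix a closed oriented Riemannian manifold $K$ of dimension $7$. We study the Cauchy problem
\begin{equation}\label{eq:main}
\square_{\re^{3+1}}u-\Delta_Ku=*(du\wedge du),\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{equation}
for a $3$-form $u$ on $\re^{3+1}\times K$. Ettinger \cite{E} proved that it has a global solution when the data are supported in $|x|\le1$ and are small in $H^N\times H^{N-1}$, with $N\ge36$. He remarked that, for data supported in a ball $B_R$, the admissible size decreases like a negative power of $R$. We remove the support hypothesis and determine this power.

Put $\m=(-\Delta_K)^{1/2}$ and $\nabla u=(\partial_tu,\nabla_xu,\m u)$. Let $\zeta_R(x)$, $R=1,2,4,\dots$, be a smooth dyadic partition of unity on $\re^3$, with $\zeta_R$ supported where $1+|x|\sim R$. Sobolev norms are taken on $\re^3\times K$.

\begin{theorem}\label{th:main}
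Let $s>11/2$ and $\delta>0$. There are $\ep_0,C>0$, depending on $K,s,\delta$, with the following property. If $(u_0,u_1)\in H^s\times H^{s-1}$ and
\begin{equation}\label{eq:small}
\sum_RR^{1/2}\|\zeta_R\nabla u(0)\|_{H^{s-1}}\le\ep\le\ep_0,
\end{equation}
then \eqref{eq:main} has a unique global solution with $\nabla u\in C(\re;H^{s-1})$ and $du\in L^2_{\rm loc}(\re;L^\infty)$. It satisfies
\begin{equation}\label{eq:bound}
(1+|t|)^{-\delta}\|\nabla u(t)\|_{H^{s-1}}+\|\nabla u(t)\|_{H^{s-1-\delta}}\le C\|\nabla u(0)\|_{H^{s-1}},
\end{equation}
and there are free solutions $u_\pm$ such that $\nabla(u-u_\pm)(t)\to0$ in $H^{s-1-\delta}$ as $t\to\pm\infty$. If $s>6$, then also
\begin{equation}\label{eq:decay}
\|du(t)\|_{L^\infty}\le C\ep(1+|t|)^{-1/2}.
\end{equation}
If \eqref{eq:small} is replaced by $\|(1+|x|^2)^{\sigma/2}\nabla u(0)\|_{H^{s-1}}\le\ep\le\ep_0$ for some $\sigma>1/2$, then all of this holds with $\delta=0$, with constants depending on $K,s,\sigma$.
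\end{theorem}

Thus data supported in $B_R\times K$ may have norm $cR^{-1/2}$ in $H^6\times H^5$. The next theorem shows that $R^{-1/2}$ cannot be multiplied by any function of $R$ that tends to infinity. This is so even for \emph{compatible} data, that is, data satisfying the constraints of the gauge-invariant theory (see Section \ref{sc:bg}).

\begin{theorem}\label{th:sharp}
There are real-analytic metrics on $K=\mathbb T^7$, arbitrarily close in $C^\infty$ to a flat metric, with the following property. For every $N\ge1$ there is $c_N>0$, and for every $N,L\ge1$ there is $A\ge1$, such that whenever $AR^{-1/2}\le\ep\le1$ there exist smooth compatible data, supported in $B_R\times K$, with
\[
\|u_0\|_{H^N}+\|u_1\|_{H^{N-1}}\le\ep,
\]
whose solution is smooth on an interval $[0,t_*]$ and satisfies
\[
\|1_{[L,\infty)}(\m)\,du(t_*)\|_{L^2}\ge c_N\ep.
\]
\end{theorem}

\begin{corr}\label{cr:sharp}
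Let $K$ be as in Theorem \ref{th:sharp}.
\begin{enumerate}
\item If $\sigma<1/2$ and $\delta<s-1$, then no smallness condition on $\|(1+|x|^2)^{\sigma/2}\nabla u(0)\|_{H^{s-1}}$ implies \eqref{eq:bound}.
\item For all $N$ and $\ep>0$ there are compatible data in $H^\infty$, of norm at most $\ep$ in $H^N\times H^{N-1}$, whose smooth solution either breaks down in finite time or satisfies $\sup_t\|du(t)\|_{H^r}=\infty$ for every $r>0$.
\end{enumerate}
\end{corr}

So the theorem of \cite{E} becomes false if the support hypothesis is simply deleted. We do not decide which alternative occurs in (2). We also leave open the borderline weight $\sigma=1/2$, that is, \eqref{eq:small} with an $\ell^2$ sum, and the range $5<s\le11/2$ above the scaling exponent. The faster decay rates that \cite{E} obtains for compactly supported data are not reproved here.

The reduction of a wave equation on a product to infinitely many wave and Klein--Gordon equations is used by Metcalfe, Sogge and Stewart \cite{MSS} and in \cite{E}. Finite systems with the null structure present here were treated by Georgiev \cite{G} and Katayama \cite{Ka}. The closest results without compact support are those of Huneau and Stingo \cite{HS} and Hou, Tao and Yin \cite{HTY}. They allow quasilinear terms, but the compact factor is a circle, and the weights go up to order greater than $5$ and $25$ respectively. For the Einstein equations on products see \cite{ABWY,HSW}. Schottdorf \cite{S} needs no weight for Klein--Gordon systems whose masses satisfy $m_i+m_j>m_k$, a condition that never holds for the spectrum of $\m$. A resonance $m_i+m_j=m_k$ leads to a quadratic Schr\"odinger system, for which the weight $|x|^{1/2}$ is scale invariant in $\re^3$; compare \cite{NO}.

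The proof of Theorem \ref{th:main} rests on a bilinear estimate for free waves, uniform in both masses, which costs half of a Lorentz boost on one factor. We use the splitting of the nonlinearity from \cite{E}, the energy flux argument of Klainerman and Machedon \cite{KM}, the computation of convolutions of hyperboloid measures by Lorentz invariance (see for instance \cite{J}), and frequency envelopes \cite{T}. Theorem \ref{th:sharp} follows the strategy of approximation by a resonant system \cite{CKSTT,HPTV}. We design the metric so that this system is a time change of the perfect transfer chain of \cite{CDEL}.

Sections \ref{sc:bg} and \ref{sc:lin} contain the background and the linear estimates. The bilinear estimates are proved in Section \ref{sc:nonlin}, and the two theorems in Sections \ref{sc:proof} and \ref{sc:sharp}. We write $\jb a=\max(1,|a|)$. In Sections \ref{sc:lin}--\ref{sc:proof}, frequencies $\la,\la_j,\mu$ belong to $2^{\mathbb Z}$, while $M,M_j,T,T'$ belong to $\{1,2,4,\dots\}$. Constants implied by $\ls$ do not depend on these parameters.

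\section{Background}\label{sc:bg}

\subsection{The gauge}
Equation \eqref{eq:main} is the gauge-fixed form of the equation $d*du=-du\wedge du$. We call the data compatible if $d*u=0$ at $t=0$ and the pullback of $d*du+du\wedge du$ to $\{t=0\}$ vanishes. For such data the solution of \eqref{eq:main} satisfies the gauge condition and the gauge-invariant equation \cite[Section 2]{E}. Theorem \ref{th:main} does not require compatibility.

\subsection{Hodge theory}
We regard $u$ as a function of $(t,x)$ with values in the complexified $L^2$ space $\HH$ of sections of a bundle over $K$, using the Euclidean norm on the components along $\re^{3+1}$. This space has a real orthonormal basis of eigenforms of $\m$. We call the eigenvalues \emph{masses}; the nonzero ones are bounded below. Write $d=d_\parallel+d_\perp$ for the parts of $d$ along $\re^{3+1}$ and $K$. Since $\m^2=d_\perp^*d_\perp+d_\perp d_\perp^*$, we have $d_\perp=\mathcal R\m$, where $\mathcal R$ is a contraction commuting with $\m$.

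A \emph{product map} is a linear map $\pi(e\otimes e')=B(Se,S'e')$, where $B$ is smooth and fibrewise bilinear and $S,S'\in\{I,\mathcal R\}$. Let $\HH_a=1_{[0,a]}(\m)\HH$. Tensor products carry the Hilbert norm.

\begin{lemma}\label{lm:prod}
If $\Phi\in\HH_a\otimes\HH_b$ and $n\ge0$ is an integer, then
\[
\|\pi\Phi\|_{H^n(K)}\ls_n\jb{\min(a,b)}^{7/2}\jb{\max(a,b)}^n\|\Phi\|.
\]
\end{lemma}
\begin{proof}
If $e$ has masses at most $a$, elliptic regularity and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{eq:bern}
\|e\|_{H^j(K)}\ls\jb a^j\|e\|,\qquad\|e\|_{C^j(K)}\ls\jb a^{j+7/2}\|e\|.
\end{equation}
Say $a\le b$, and view $(S\otimes S')\Phi$ as a section over $K\times K$. Apply the Leibniz rule to its restriction to the diagonal, and estimate each term in $L^\infty$ in the first variable and then in $L^2$ in the second.
\end{proof}

\subsection{The profile}
Let $\La=(-\Delta_x+\m^2)^{1/2}$ and $f=e^{it\La}(\partial_tu-i\La u)$. Then
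\[
\nabla u=\operatorname{Re}\big[(1,\,i\nabla_x\La^{-1},\,i\m\La^{-1})\,e^{-it\La}f\big].
\]
Through this formula $*(du\wedge du')$ becomes a real-bilinear expression $\NN(f,f')$, which contains no time derivatives of the profiles $f,f'$. Problem \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:prof}
f(t)=f_0+\int_0^te^{it'\La}\NN(f,f)\,dt',\qquad f_0=u_1-i\La u_0.
\end{equation}

\section{Linear estimates}\label{sc:lin}

Let $P_\la$ be a smooth dyadic partition of unity in $\La$, supported in $[\la/2,2\la]$. Let $\tilde P_\la$ be a similar multiplier, supported in $[\la/4,4\la]$, with $\tilde P_\la P_\la=P_\la$. On each eigenform these act by convolution with Schwartz kernels at scale $1/\la$, uniformly in the mass.

A \emph{wave of frequency $\la$} is a free solution $v=\La^{-1}e^{-it\La}f$, where $f\in L^2(\re^3;\HH)$ has spectral support in $\la/4\le\La\le4\la$ and $\|f\|_{L^2}\ls1$. Given $M\ge\jb\la$, we say that $v$ and $f$ have \emph{type $(\la,M)$} if in addition
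\[
\|\jb{\la x/M}^nf\|_{L^2}\ls_n1\quad\text{for all }n.
\]
The parameter $M$ measures the size of the boosts $Z_i=t\partial_i+x_i\partial_t$. Indeed, with $V=-i\nabla_x\La^{-1}$,
\begin{equation}\label{eq:comm}
x_ie^{-it\La}=e^{-it\La}(x_i+tV_i),\qquad Z_iv=-ie^{-it\La}x_if.
\end{equation}
So if $v$ has type $(\la,M)$, then
\begin{equation}\label{eq:type}
\partial_\alpha v=\la v',\qquad Z_iv=Mv',\qquad x_iv=(M/\la)v'+tv'',
\end{equation}
where $v',v''$ stand for various waves of the same type.

For a scalar wave of mass $m$, the operator $\La$ has symbol $\om(\xi)=(|\xi|^2+m^2)^{1/2}$. Each scalar estimate below is homogeneous and uses only $\|f\|_{L^2}$ or $\|\jb{\la x/M}^5f\|_{L^2}$. It therefore extends to $\HH$-valued waves by square summation over the eigenforms and Minkowski's inequality.

\begin{lemma}\label{lm:lin}
Let $v$ be a scalar wave of frequency $\la$ and mass $m$. Then
\begin{align}
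\|\nabla v\|_{L^2([-T,T];L^\infty)}&\ls\la\log^{1/2}(2+\la T),\label{eq:L2}\\
\|\nabla v\|_{L^{8/3}_tL^4_x}&\ls\la^{5/8}\quad\text{if }m>0.\label{eq:str}
\end{align}
If $v$ has type $(\la,M)$, then
\begin{align}
\|\nabla v(t)\|_{L^\infty}&\ls\la(M/|t|)^{1/2},\label{eq:half}\\
\|\nabla v(t)\|_{L^\infty}&\ls\la(M/|t|)^{3/2}\quad\text{if }m>0.\label{eq:kg}
\end{align}
\end{lemma}
\begin{proof}
By stationary phase, the kernel $K_t$ of $e^{-it\om}$, smoothly truncated to $\om\sim\la$, obeys the standard bounds
\[
|K_t|\ls\la^3\jb{\la t}^{-1},\qquad|K_t|\ls\la^{5/2}m^{-1}|t|^{-3/2}.
\]
These give \eqref{eq:L2} and \eqref{eq:str} by the $TT^*$ argument, and they give \eqref{eq:kg} directly. For \eqref{eq:half}, a dyadic decomposition of $f$ in $x$ reduces matters to
\[
\|K_t\|_{L^2(B_R(x))}\ls\la^{3/2}\min(1,R/|t|).
\]
We have $\|K_t\|_{L^2}\ls\la^{3/2}$, so let $R\ll|t|$. If $|x|\ge|t|/100$, use the radial symmetry of $K_t$. Otherwise $|K_t|\ls\la^{3/2}|t|^{-3/2}$ on the ball, by the second kernel bound when $m\sim\la$ and by nonstationary phase when $m\ll\la$.
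\end{proof}

\section{Analysis of the nonlinearity}\label{sc:nonlin}

\subsection{Null forms}
Since $d_\parallel v_1\wedge d_\parallel v_2=-\sum dx^\alpha\wedge dx^\beta\wedge\partial_\alpha v_1\wedge\partial_\beta v_2$ and $d_\perp=\mathcal R\m$, the form $*(dv_1\wedge dv_2)$ is a finite sum of terms $\pi Q(v_1,v_2)$. Here $\pi$ is a product map and $Q(v_1,v_2)$ is one of
\begin{equation}\label{eq:Q}
\partial_\alpha v_1\otimes\partial_\beta v_2-\partial_\beta v_1\otimes\partial_\alpha v_2,\quad
\m v_1\otimes\partial_\alpha v_2,\quad\partial_\alpha v_1\otimes\m v_2,\quad\m v_1\otimes\m v_2,
\end{equation}
with $0\le\alpha,\beta\le3$. The boosts obey the Leibniz rule on these forms, up to other forms from the same list.

Throughout this section $v_1$ has type $(\la_1,M)$, while $v_2$ is any wave of frequency $\la_2$. Their profiles are $f_1,f_2$. We write $Q$ for $Q(v_1,v_2)$ or $Q(v_1,\bar v_2)$, and set
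\[
\mu=\min(\la_1,\la_2),\qquad\la=\max(\la_1,\la_2),\qquad\eta=M/T,\qquad R=M/\la_1.
\]
Let $I_1=[-2,2]$ and $I_T=[T/2,2T]$ for $T\ge2$.

Until Proposition \ref{pr:base} the waves are scalar, with masses $m_1,m_2$. Put $p_j=(\om_j,\xi_j)$ and $n_j=(\xi_j,m_j)/\om_j\in\mathbb S^3$, and let $p_1\cdot p_2=\om_1\om_2-\xi_1\cdot\xi_2$. As a bilinear form in the profiles, $Q$ has a symbol $b(n_1,n_2)$ which is affine in each variable. It satisfies $|b|\ls q$, where
\begin{equation}\label{eq:q}
q(p_1,p_2)^2=\frac{p_1\cdot p_2}{\om_1\om_2}=\frac12\Big(\Big|\frac{\xi_1}{\om_1}-\frac{\xi_2}{\om_2}\Big|^2+\frac{m_1^2}{\om_1^2}+\frac{m_2^2}{\om_2^2}\Big).
\end{equation}

\begin{lemma}\label{lm:meas}
Let $d\sigma_P=\delta(P-p_1-p_2)\,d\xi_1d\xi_2$, restricted to $\om_j\sim\la_j$. For future timelike $P$, $n\in\mathbb S^3$ and $\rho>0$,
\[
\int d\sigma_P\ls\mu^2,\qquad\int_{\la_1|n_1-n|\le\rho}q^2\,d\sigma_P\ls\rho^2+\rho\mu\frac{m_1}{\la_1}.
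\]
The last term may be omitted if $m_2=0$.
\end{lemma}
\begin{proof}
Write $P=(P_0,\vec P)$ and $E^2=P\cdot P$. Before restriction, the measure $d\sigma_P/(\om_1\om_2)$ is Lorentz invariant. In the rest frame of $P$ it equals $(k_*/E)\,d\Omega$ on a sphere $|\xi_1|=k_*$, where
\[
(p_1\cdot p_2)^2=k_*^2E^2+m_1^2m_2^2.
\]
If $|\vec P|\le P_0/2$, then $E\sim\la$ and $k_*/E\le p_1\cdot p_2/E^2\ls\mu/\la$. Otherwise $|\vec P|\sim\la$. In the original frame $\om_j=\text{const}\pm|\vec P|(k_*/E)\cos\vartheta$, where $\vartheta$ is the polar angle on the sphere. So $\cos\vartheta$ is confined to an interval of length $\ls\mu E/(\la k_*)$. In both cases the invariant measure of the region is $\ls\mu/\la$, which proves the first bound.

Two points $p_1,p_1'$ of the sphere are at distance
\[
\big(-(p_1-p_1')\cdot(p_1-p_1')\big)^{1/2}=(\om_1\om_1')^{1/2}|n_1-n_1'|
\]
in the rest frame. So the second integral is $\ls(p_1\cdot p_2)(k_*/E)\min(1,\rho^2/k_*^2)$. If $p_1\cdot p_2\ge2m_1m_2$, then $p_1\cdot p_2\ls k_*E$, and we get $\rho^2$. Otherwise we get $m_1m_2\rho/E\le\rho\min(m_1,m_2)$. In that case \eqref{eq:q} gives $m_2/\om_2\le4m_1/\om_1$, whence $\min(m_1,m_2)\ls\mu m_1/\la_1$.
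\end{proof}

By Plancherel and Cauchy--Schwarz, the first bound implies, for any two waves,
\begin{equation}\label{eq:plain}
\big\||\nabla v_1|\,|\nabla v_2|\big\|_{L^2(\re^{3+1})}\ls\mu.
\end{equation}
The same holds with $\la_jv_j$ in place of $\nabla v_j$.

\subsection{A localized massive wave}
\begin{prop}\label{pr:massive}
Let $m_1>0$ and $\gamma=\la_1/m_1$. Then $\|Q\|_{L^2(I_T\times\re^3)}\ls(\mu\eta)^{1/2}$. If $m_2=0$, then also $\|Q\|_{L^2(I_T\times\re^3)}\ls\gamma\eta$.
\end{prop}
\begin{proof}
For $T=1$ use \eqref{eq:plain} and $\mu\le M$. For $T\ge2$ let $\chi(t)=t^6\chi_0(t)$, where $\chi_0\ge0$ is a Schwartz function, positive on $[-2,2]$, with Fourier support in $[-1,1]$. By Plancherel in $x$, the integral $\iint\chi(t/T)|Q(v_1,v_2)|^2$ is a constant times
\begin{equation}\label{eq:quad}
\int\chi(t/T)e^{-it(\Phi+\Psi)}\,b(n_1,n_2)\overline{b(n_1',n_2')}\,\hat f_1(\xi_1)\overline{\hat f_1(\xi_1')}\,\hat f_2(\xi_2)\overline{\hat f_2(\xi_2')}\,d\xi_1d\xi_2\,dk\,dt,
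\end{equation}
where $\xi_1'=\xi_1-k$, $\xi_2'=\xi_2+k$, $\Phi=\om_1-\om_1'$ and $\Psi=\om_2-\om_2'$. For $Q(v_1,\bar v_2)$ the same formula holds with $n_2$ and $n_2'$ interchanged. Define
\[
\varrho^2=|k|^2-\Phi^2=\om_1\om_1'|n_1-n_1'|^2.
\]
On the segment from $\xi_1'$ to $\xi_1$ we have $|\nabla\om_1|^2\le1-(4\gamma)^{-2}$. Together with the frequency supports, this gives
\begin{equation}\label{eq:k}
|k|\ls\min(\mu,\gamma\varrho).
\end{equation}

\emph{Integration by parts.} Let $D=(R|k|)^{-1}k\cdot\nabla_{\xi_1}$, with $k$ and $\xi_2$ fixed. Since $(k,0)=\om_1n_1-\om_1'n_1'$, we find
\[
\nu:=D\Phi=\frac{(\om_1+\om_1')\varrho^2}{2\om_1\om_1'R|k|}\sim\frac{\varrho^2}{M|k|},\qquad
D\varrho^2=-2\Phi\nu=-\frac{k\cdot(\xi_1+\xi_1')}{R|k|\om_1\om_1'}\,\varrho^2.
\]
As $R\la_1\ge1$, it follows that $|D^i\varrho|\ls\varrho$ and $|D^i\nu|\ls\nu$ for all $i$. Next let $e=(k,0)/|k|$ and $e^\perp=e-(e\cdot n_1)n_1$. Then $Dn_1=e^\perp/(R\om_1)$ and $|e^\perp|\ls\varrho/|k|$. By induction,
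\[
|D^in_1|\ls|Dn_1|\ls\nu/\varrho\qquad(i\ge1),
\]
and likewise for $n_1'$. Finally, $|D^i\hat f_1|\ls h:=\sum_{l\le5}R^{-l}|\nabla^l\hat f_1|$ for $i\le5$, and $\|h\|_{L^2}\ls1$.

Put $\rho_0=\min((\mu\eta)^{1/2},\gamma\eta)$. Split \eqref{eq:quad} smoothly into the regions $\varrho\ls\rho_0$ (for $j=0$) and $\varrho\sim2^j\rho_0$ (for $j\ge1$). For $j\ge1$, \eqref{eq:k} gives $T\nu\sim\varrho^2/(\eta|k|)\gtrsim2^j$, and we integrate by parts five times using $e^{-it\Phi}=i(t\nu)^{-1}De^{-it\Phi}$. Let $q,q'$ be the majorants \eqref{eq:q} of the two symbols in \eqref{eq:quad}. The cutoff becomes $(T/t)^5\chi(t/T)$, and the coefficient of $h(\xi_1)h(\xi_1')$ is at most a constant times
\[
(T\nu)^{-5}\Big(q+\frac\nu\varrho\Big)\Big(q'+\frac\nu\varrho\Big)\ls2^{-3j}\Big(q+\frac1{T\rho_0}\Big)\Big(q'+\frac1{T\rho_0}\Big).
\]
Note that $(T\rho_0)^{-1}\le(\mu T)^{-1/2}+\gamma^{-1}$ and $q,q'\gtrsim\gamma^{-1}$. For every $j\ge0$ the integral in $t$ is now $O(T)$, and it vanishes unless $|\Phi+\Psi|\le1/T$.

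\emph{The Schur test.} Let $\tilde q=q+(\mu T)^{-1/2}$. We have $p_1+p_2=p_1'+p_2'+(\Phi+\Psi,0)$ and $p_2\cdot p_2'\ge m_2^2$, so
\[
p_1\cdot p_2'\le p_1'\cdot p_2'+\om_2'/T.
\]
Thus $q(p_1,p_2')\ls\tilde q(p_1',p_2')$, and symmetrically $q(p_1',p_2)\ls\tilde q(p_1,p_2)$. For either choice of $Q$, the $j$-th piece is therefore at most a constant times
\[
2^{-3j}T\int_{\substack{|\Phi+\Psi|\le1/T\\ \varrho\ls2^j\rho_0}}\tilde q(p_1,p_2)\,\tilde q(p_1',p_2')\,h(\xi_1)h(\xi_1')\,|\hat f_2(\xi_2)\hat f_2(\xi_2')|\,d\xi_1d\xi_2\,dk.
\]
Bound the integrand by $h(\xi_1)^2|\hat f_2(\xi_2)|^2\tilde q(p_1',p_2')^2$ plus the symmetric term. For fixed $\xi_1,\xi_2$, the measure $T\,dk$ is twice an average of measures $d\sigma_P(p_1',p_2')$. Lemma \ref{lm:meas} and summation in $j$ give
\[
\|Q\|_{L^2(I_T\times\re^3)}^2\ls\rho_0^2+\rho_0\mu/\gamma+\mu/T\ls\mu\eta.
\]

Now let $m_2=0$, so that the middle term is absent. If $\gamma^2\eta\ge\mu$, the second claim follows from the first. Otherwise $\mu T\ge\gamma^2$, so $\tilde q\sim q$ and the term $\mu/T$ is absent too. This leaves $\rho_0^2\le\gamma^2\eta^2$.
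\end{proof}

\subsection{A localized massless wave}
\begin{prop}\label{pr:massless}
If $m_1=0$, then $\|Q\|_{L^2(I_T\times\re^3)}\ls\eta$.
\end{prop}
\begin{proof}
Decomposing $f_1$ dyadically in $x$, we may assume $v_1=G(t,\cdot)*g$. Here $g$ is supported in $B_R$, $\|g\|_{L^2}\le1$, and $G$ is the kernel of $|\xi|^{-1}e^{-it|\xi|}$ smoothly truncated to $|\xi|\sim\la_1$. By \eqref{eq:plain} we may assume $T\ge100R$.

With $r=|x|$, we have $G=\la_1r^{-1}[a(\la_1(t-r))-a(\la_1(t+r))]$ for a Schwartz function $a$. Use this formula for $r\ge t/2$, and nonstationary phase for $r\le t/2$. For $t\in I_T$ we obtain
\[
|\partial_tG|\ls\la_1^2T^{-1}\Theta,\qquad\Big|\nabla_xG+\frac xr\partial_tG\Big|\ls\la_1T^{-2}\Theta,\qquad\Theta(t,x)=\jb{\la_1(t-r)}^{-2}.
\]
By the form of \eqref{eq:Q},
\[
|Q|\ls\int|g(z)|\,\Theta(t,x-z)\Big(\frac{\la_1^2}T|\bar\partial_zv_2|+\frac{\la_1}{T^2}|\nabla v_2|\Big)(t,x)\,dz,
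\]
where $|\bar\partial_zv_2|^2=|\nabla_xv_2+\frac{x-z}{|x-z|}\partial_tv_2|^2+m_2^2|v_2|^2$. This quantity is twice the density of the energy flux through the cones $t-|x-z|=\text{const}$. Hence
\[
\iint\Theta(t,x-z)|\bar\partial_zv_2|^2\,dx\,dt\ls\la_1^{-1}.
\]
Also $\int_{B_R}\Theta(t,x-z)\,dz\ls R^2/\la_1$, since any sphere meets $B_R$ in area $\ls R^2$. By Cauchy--Schwarz in $z$, the first term has $L^2$ norm $\ls\la_1R/T=\eta$. The second has norm $\ls\la_1^{1/2}RT^{-3/2}\le\eta$.
\end{proof}

\subsection{The basic estimate}
Let $\beta(1,M,\la)=1$, and for $T\ge2$ let
\[
\beta(T,M,\la)=\min\Big\{1,\ \min(\jb\la,M)^2\Big[\min\Big(\frac TM,\frac MT\Big)^{1/4}+\min\Big(\frac T{M^2},\frac{M^2}T\Big)^{1/4}\Big]\Big\}.
\]
This function is nondecreasing in $\la$ and constant for $\la\le1$. Summing geometric series, and using $\min(1,4y)-\min(1,y)\le3y1_{y\le1}$, we get
\begin{equation}\label{eq:beta}
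\sum_T\beta(T,M,\la)\ls1+\log\min(\jb\la,M),\qquad\sum_T\big(\beta(T,M,2\la)-\beta(T,M,\la)\big)\ls1.
\end{equation}

\begin{prop}\label{pr:base}
For $\HH$-valued waves,
\begin{align}
T^{1/2}\|Q\|_{L^2(I_T;L^2)}&\ls\mu^{1/4}\jb\mu^{1/4}M^{1/2}\min(1,MT^{-1/4}),\label{eq:b1}\\
\|Q\|_{L^1(I_T;L^2)}&\ls\mu^{1/4}\jb\mu^{1/4}M^{1/2}\beta(T,M,\la).\label{eq:b2}
\end{align}
The same bounds hold for any function whose $L^2(I_T;L^2)$ norm is $\ls\min(\mu,M/T)$.
\end{prop}
\begin{proof}
Split each wave into its massless and massive parts, and let $S$ be the left side of \eqref{eq:b1}. By \eqref{eq:plain} and the last two propositions, $S\ls(\mu M)^{1/2}$ in all cases. This settles $T=1$, so let $T\ge2$.

If $v_1$ is massless, then $S\ls\min(T^{1/2}\mu,MT^{-1/2})\le\mu^{1/4}M^{3/4}T^{-1/4}$. If $v_1$ is massive, \eqref{eq:kg} gives $S\ls\la_1M^{3/2}T^{-1/2}\le M^{5/2}T^{-1/2}$, and we take the geometric mean with $(\mu M)^{1/2}$. This proves \eqref{eq:b1}. It also proves \eqref{eq:b2} when $\beta=1$ or $\jb\la\ge M$.

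Let $\jb\la<M$. If one of the waves is massless, then
\[
S\ls\min(T^{1/2}\mu,\jb\la MT^{-1/2})\le\mu^{1/4}\jb\la M^{1/2}\min(T/M,M/T)^{1/4}.
\]
If both are massive, then $\mu\gtrsim1$, and \eqref{eq:str} and \eqref{eq:kg} give
\[
\|Q\|_{L^1(I_T;L^2)}\ls\la^{5/4}\min(T^{1/4},M^{3/2}T^{-1/2})\le\la^{5/4}M^{1/2}\min(T/M^2,M^2/T)^{1/4}.
\]
For massless $v_1$ we used only the bound $\min(\mu,M/T)$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

It suffices to treat $t\ge0$, because time reflection combined with $u\mapsto-u$ preserves \eqref{eq:main}. We may decrease $\delta$ so that $\delta\le1/16$ and $s>11/2+2\delta$, and also $s>6+2\delta$ if $s>6$. For the last assertion of the theorem we fix any such $\delta>0$. Put $r=s-3/2-\delta$, so that $r>4+\delta$, and fix an integer $n>s$.

\subsection{Norms on dyadic time intervals}
Choose smooth cutoffs $\chi_T$, adapted to $I_T$, with $\sum\chi_T=1$ on $[0,\infty)$ and $\operatorname{supp}\chi_1\subset[-1,2]$. Choose smooth cutoffs $\psi_T$ at the same scales. For $T\ge2$ we take $\psi_T=1$ on $I_T$, with support in $[T/4,4T]$; we take $\psi_1=1$ on $[-1,2]$, with support in $[-2,4]$. Let $\mathcal F$ denote the Fourier transform in $t$, and define
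\[
\|f\|_{T,\la,M}=\int_\re\Big\|\min\Big(1,\frac wM\Big)\mathcal F(\psi_TP_\la f)(\tau)\Big\|_{L^2}d\tau,\qquad w=w_\la+T|\tau|,\quad w_\la=\jb\la+\la|x|.
\]
For $M\le\jb\la$ the weight equals $1$. Directly from the definition,
\begin{equation}\label{eq:const}
\|\min(1,w_\la/M)P_\la f(t)\|_{L^2}\ls\|f\|_{T,\la,M}\qquad\text{if }\psi_T(t)=1,
\end{equation}
and the reverse inequality holds when $f$ is constant on $\operatorname{supp}\psi_T$. On $\operatorname{supp}\chi_T$ we have
\begin{equation}\label{eq:atoms}
P_\la f(t)=\frac1{2\pi}\sum_{M\ge\jb\la}\int e^{it\tau}\tilde P_\la\big[1_{M\le w<2M}\,\mathcal F(\psi_TP_\la f)(\tau)\big]\,d\tau.
\end{equation}
The $M$-th term is a superposition, of total mass $\ls\|f\|_{T,\la,M}$, of functions $e^{it\tau}f_1$ with $f_1$ of type $(\la,M)$ and $T|\tau|\le2M$.

\begin{lemma}\label{lm:duh}
For $j=1,2$ let $f_j$ have type $(\la_j,M_j)$, and let $T|\tau_j|\le2M_j$. Put
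\[
N=\chi_T\,\NN(e^{it\tau_1}f_1,e^{it\tau_2}f_2),\qquad g(t)=\int_0^te^{it'\La}N\,dt'.
\]
Let $\mu\le\la$ be the numbers $\la_j$ in increasing order, let $M_-\le M_+$ be the numbers $M_j$, and let
\[
A=\mu^{1/4}\jb\mu^{15/4}M_-^{1/2}\min(1,\jb\la/\la_3)^n.
\]
Then $\|g\|_{T',\la_3,M_3}=0$ if $T>4T'$, and otherwise
\[
\|g\|_{T',\la_3,M_3}\ls A\min(1,M_+/M_3)^{5/8}\big(\beta(T,M_-,\la)+1_{T'\le4T}\big).
\]
For $M_3=1$ this remains true, with $M_-$ replaced by $M_1$, if $f_2$ is only the profile of a wave of frequency $\la_2$ and $\tau_2$ is arbitrary. The roles of the two factors may be exchanged.
\end{lemma}
\begin{proof}
The first claim follows from the supports. The function $N$ is a finite combination of terms $\chi_Te^{it\tau}\pi Q$ and their conjugates, with $|\tau|\le4M_+/T$. Set
\[
R_0=\min_j\frac{M_j}{\la_j},\qquad L=T+R_0,\qquad\ell=\max\Big\{1,\min\Big(\frac LT,\frac{\jb\la L}{M_+}\Big)\Big\}.
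\]

\emph{Step 1: the source.} Let $H$ range over the functions
\[
N,\qquad T^{-1}tN,\qquad L^{-1}x_iN,\qquad T(M_+L)^{-1}Z_iN.
\]
Note that $Z_i(\chi_Te^{it\tau})=x_i\partial_t(\chi_Te^{it\tau})$. We move each factor $x_i$ onto a wave $v_j$ with $M_j/\la_j=R_0$, and use \eqref{eq:type}. Each $H$ becomes a finite sum of terms $\theta(t)\pi Q$ and $\theta(t)\pi\mathcal E$. Here $\theta$ is supported in $I_T$ with $|\theta|+M_+^{-1}|\theta'|\ls1$, and $Q$ is formed from waves of the original types. The terms $\mathcal E$ arise when a derivative in \eqref{eq:Q} falls on $x_i$ or $t$. Each is $L^{-1}$ times the product of an undifferentiated wave of frequency $\la_j$ with a component of the gradient of the other wave. By \eqref{eq:plain},
\[
\|\mathcal E\|_{L^2}\ls\mu/(\la_jL)\le\min(\mu,1/T).
\]
So all the $Q$ and $\mathcal E$ obey \eqref{eq:b1} and \eqref{eq:b2} with $M=M_-$.

These bounds improve by a factor $\ell^{-3/4}$. Indeed, suppose $\ell>2$. Then $R_0>T$, and $\la<1$ because $\la R_0\le M_+$. Since $R_0\le M_-/\mu$, we get $\ell\le2\mu^{-1}\min(1,M_-/T)$. The improvement now follows from \eqref{eq:plain}, because
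\[
\ell^{3/4}T^{1/2}\mu\ls\mu^{1/4}M_-^{1/2}\min(T/M_-,M_-/T)^{1/4}.
\]

The $x$-frequency of $H$ is at most $8\la$. So for $\la_3\gg\jb\la$ only masses comparable to $\la_3$ contribute to $P_{\la_3}H$, and Lemma \ref{lm:prod} gains any power of $\jb\la/\la_3$. A time derivative of $e^{it\La}P_{\la_3}H$ costs a factor $\ls M_++\la_3$. Hence the function
\[
a(\tau)=\jb{\la_3/\jb\la}\sum_H\|\mathcal F(e^{it\La}P_{\la_3}H)(\tau)\|_{L^2}
\]
satisfies
\begin{equation}\label{eq:a}
T^{1/2}\|\jb{\tau/M_+}a\|_{L^2}\ls\ell^{-3/4}A\min(1,M_+T^{-1/4}),\qquad a(0)\ls\ell^{-3/4}A\,\beta(T,M_-,\la).
\end{equation}

\emph{Step 2: the weight.} Let $G=\mathcal F(e^{it\La}P_{\la_3}N)$. We have the two identities
\[
x_ie^{it\La}N=e^{it\La}(x_i-tV_i)N,\qquad i\La x_ie^{it\La}N=\partial_t(e^{it\La}x_iN)-e^{it\La}Z_iN.
\]
The operator $\la_3[x_i,P_{\la_3}]$ is bounded. So the first identity bounds $\la_3\|xG(\tau)\|$ by a multiple of $\jb\la L\,a(\tau)$, and the second bounds it by a multiple of $(L/T)(M_++T|\tau|)a(\tau)$. Therefore
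\begin{equation}\label{eq:G}
\|G(\tau)\|\le a(\tau),\qquad\|w_{\la_3}G(\tau)\|\ls\ell\,(M_++T|\tau|)\,a(\tau).
\end{equation}

\emph{Step 3: the case $T/4\le T'\le4T$.} Write
\[
\psi_{T'}P_{\la_3}g=\frac1{2\pi}\int k_\tau(t)G(\tau)\,d\tau,\qquad k_\tau(t)=\psi_{T'}(t)\frac{e^{it\tau}-1}{i\tau}.
\]
Here $\|\mathcal Fk_\tau\|_{L^1}\ls T\jb{T\tau}^{-1}$ and $\|\mathcal F(T\partial_tk_\tau)\|_{L^1}\ls T$. By \eqref{eq:G},
\[
\|g\|_{T',\la_3,M_3}\ls\int\frac T{\jb{T\tau}}\min\Big(1,\frac{\ell(M_++T|\tau|)}{M_3}\Big)a(\tau)\,d\tau.
\]
Cauchy--Schwarz and \eqref{eq:a} bound this by a multiple of $A$. Using $\min(1,y)\le y^{5/8}$, they also bound it by a multiple of
\[
AM_3^{-5/8}\Big(M_+^{5/8}+(TM_+)^{1/8}\min(1,M_+T^{-1/4})\Big)\le2A(M_+/M_3)^{5/8}.
\]

\emph{Step 4: the case $T'\ge8T$.} Now $g$ is constant on $\operatorname{supp}\psi_{T'}$. If $T\ge2$, then $P_{\la_3}g=G(0)$ there, and we use \eqref{eq:G} and the bound for $a(0)$. If $T=1$, the constant is $g(2)$, and we use \eqref{eq:const} and Step 3.

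When $M_3=1$, only the bounds for $\|G\|_{L^2_\tau L^2}$ and $\|G(0)\|$ are needed. These follow directly from Proposition \ref{pr:base} and Lemma \ref{lm:prod}, with no condition on $\tau_2$ or on the localization of $f_2$.
\end{proof}

\subsection{The iteration space}
Choose numbers $\ep_R\ge R^{1/2}\|\zeta_R\nabla u(0)\|_{H^{s-1}}$ with $\sum\ep_R\sim\ep$. Under the hypothesis with $\sigma>1/2$, take $\ep_R=C\ep R^{1/2-\sigma}$. Let $c_M$ be proportional to $\sum_R\ep_R\min(M/R,R/M)^\delta$, normalized by $\sum c_M=1$. Then $2^{-\delta}\le c_{2M}/c_M\le2^\delta$. Define
\[
b_T(\la)=\sum_Mc_M\beta(T,M,\la)\le1,\qquad W_T(\la)=\exp\Big(\kappa\sum_{T'\le T}b_{T'}(\la)\Big).
\]
The weight $W$ will absorb the logarithm in \eqref{eq:beta}. It is nondecreasing in both variables. By \eqref{eq:beta} we can fix $\kappa=\kappa(\delta)>0$ so small that
\begin{equation}\label{eq:W}
W_T(2\la)\le2^\delta W_T(\la),\qquad W_{2T}(\la)\le2^\delta W_T(\la),\qquad W_T(\la)\ls\min(\jb\la,T)^\delta.
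\end{equation}
Under the hypothesis with $\sigma>1/2$ the sequence $c_M$ decays like a power of $M$, so \eqref{eq:beta} gives $W_T(\la)\ls1$. In every case, telescoping gives
\begin{equation}\label{eq:tel}
\sum_{T\le4T'}\big(b_T(\la)+1_{T'\le4T}\big)W_T(\la)\ls W_{T'}(\la).
\end{equation}

Let $X$ be the Banach space of continuous functions $f:\re\to L^2$, constant on $(-\infty,-1]$, with finite norm
\[
\|f\|_X=\sup_t\|f(t)\|_{L^2}+\sup_{T,\la}\ \sup_{M\ge\jb\la}\frac{\jb\la^rM^{1/2}}{c_MW_T(\la)}\|f\|_{T,\la,M}.
\]
We claim that the constant function $f_0$ satisfies $\|f_0\|_X\ls\ep$. The function $P_\la f_0$ is obtained from $\nabla u(0)$ by a multiplier of order zero at frequency $\la$. The contribution of $\zeta_R\nabla u(0)$ has norm $\ls\jb\la^{1-s}R^{-1/2}\ep_R$, and multiplying it by $w_\la$ costs a factor $\jb\la R$. So
\[
M^{1/2}\|f_0\|_{T,\la,M}\ls\jb\la^{3/2-s}\sum_R\ep_R\min\Big(\frac M{\jb\la R},\frac{\jb\la R}M\Big)^{1/2}\ls\jb\la^{-r}\ep\,c_M,
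\]
which proves the claim.

\begin{prop}\label{pr:X}
The operator $\BB(f,f')=\sum_T\int_0^t\chi_Te^{it'\La}\NN(f,f')\,dt'$ is bounded from $X\times X$ to $X$.
\end{prop}
\begin{proof}
Let $f,f'$ have norm $1$, and expand both by \eqref{eq:atoms}. By Lemma \ref{lm:duh} and \eqref{eq:W}, the contribution of $(T,\la_1,M_1,\la_2,M_2)$ to $\|\BB(f,f')\|_{T',\la_3,M_3}$ is at most a constant times
\begin{multline*}
\Big[c_{M_-}\big(\beta(T,M_-,\la)+1_{T'\le4T}\big)W_T(\la)\Big]\cdot\Big[c_{M_+}M_+^{-1/2}\min(1,M_+/M_3)^{5/8}\Big]\\
\cdot\Big[\mu^{1/4}\jb\mu^{15/4-r+\delta}\Big]\cdot\jb\la^{-r}\min(1,\jb\la/\la_3)^n.
\end{multline*}
By \eqref{eq:tel}, the sum of the first bracket over $M_-$ and $T\le4T'$ is $\ls W_{T'}(\la)$. Since $\delta<1/8$, the sum of the second over $M_+$ is $\ls c_{M_3}M_3^{-1/2}$. Since $r>4+\delta$, the sum of the third over $\mu\le\la$ is $\ls\min(1,\la)^{1/4}$. By \eqref{eq:W}, the remaining sum over $\la$ is then $\ls c_{M_3}M_3^{-1/2}\jb{\la_3}^{-r}W_{T'}(\la_3)$, as required.

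The same summation, with \eqref{eq:b2} and Lemma \ref{lm:prod}, gives $\sum_T\|\chi_T\NN(f,f')\|_{L^1L^2}\ls1$. This proves the continuity in $t$ and the $L^2$ bound.
\end{proof}

\subsection{Conclusion}
For small $\ep$, the Picard iterates of $f=f_0+\BB(f,f)$ converge in $X$ and have norm $\ls\ep$. The limit solves \eqref{eq:prof} for $t\ge0$.

To obtain \eqref{eq:bound}, put
\[
y_\la(f)=\sup_T\frac{\|f\|_{T,\la,1}}{W_T(\la)},\qquad\|f\|_Y=\sup_{\la<1}y_\la(f)+\Big(\sum_{\la\ge1}\la^{2s-2}y_\la(f)^2\Big)^{1/2}.
\]
Repeat the last proof, decomposing in $M$ only the factor of lower frequency, and using the last part of Lemma \ref{lm:duh}. With $k(\la,\la_3)=\min(1,\la)^{1/4}\min(1,\jb\la/\la_3)^n$, this gives
\begin{equation}\label{eq:Y}
\|\BB(f,f)\|_{T',\la_3,1}+\|P_{\la_3}\NN(f,f)\|_{L^1([0,T'];L^2)}\ls\|f\|_X\sum_\la k(\la,\la_3)W_{T'}(\la)\,y_\la(f).
\end{equation}
The bound for the second term comes from \eqref{eq:b2} and Lemma \ref{lm:prod}. For $\la_3=1$ it also holds with $\sum_{\la\le1}P_\la$ in place of $P_1$. By \eqref{eq:W} and Schur's test, $\|\BB(f,f)\|_Y\ls\|f\|_X\|f\|_Y$. So the iterates, and by Fatou's lemma their limit, satisfy $\|f\|_Y\ls\|f_0\|_{H^{s-1}}$.

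Now insert $W_{T'}(\la)\ls\min(\jb\la,T')^\delta$ into the bound for the second term in \eqref{eq:Y}, and sum in $\ell^2$ over $\la_3\ge1$. We obtain \eqref{eq:bound}. Dominated convergence shows that $f$ is continuous in $H^{s-1}$ and that $f(t)$ converges in $H^{s-1-\delta}$ as $t\to\infty$, which is the scattering statement. When $W\ls1$, the same argument applies with no loss.

By \eqref{eq:atoms}, \eqref{eq:bern} and \eqref{eq:L2}, the part of $du$ coming from $P_\la f$ has norm $\ls_T\la\jb\la^{7/2+\delta}y_\la(f)$ in $L^2([0,T];L^\infty)$. This is summable in $\la$. For two solutions with $du,du'\in L^1_{\rm loc}L^\infty$, the energy inequality and Gronwall's lemma give
\[
\|\nabla(u-u')(t)\|_{L^2}\le\|\nabla(u-u')(0)\|_{L^2}\exp\Big(C\int_0^t\big(\|du\|_{L^\infty}+\|du'\|_{L^\infty}\big)dt'\Big).
\]
This proves uniqueness, and also continuous dependence in the energy norm. Finally, for $t\in\operatorname{supp}\chi_T$, the estimates \eqref{eq:bern} and \eqref{eq:half} applied to \eqref{eq:atoms} give
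\[
\|du(t)\|_{L^\infty}\ls\ep\,T^{-1/2}\sum_{\la,M}\la\jb\la^{7/2-r+\delta}c_M.
\]
The sum converges when $s>6+2\delta$, which proves \eqref{eq:decay}.\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sc:sharp}

\subsection{A reduced system}
On $K=(\re/2\pi\mathbb Z)^7$, with coordinates $(y,z^1,\dots,z^6)$, take the metric $dy^2+w(y)^{1/3}|dz|^2$, where $w>0$ is even. Let
\[
e_0=dx^1\wedge dx^2\wedge dx^3,\qquad e_1=dz^1\wedge dz^2\wedge dz^3,\qquad e_2=dz^4\wedge dz^5\wedge dz^6.
\]
The volume density is $w$, and $|e_1|^2=|e_2|^2=1/w$. So $*_Ke_1=\pm dy\wedge e_2$ and $*_Ke_2=\pm dy\wedge e_1$. It follows that for $j=1,2$ the form $\phi(y)e_j$ is coclosed and $\Delta_K(\phi e_j)=\phi''e_j$.

Write $\{\phi,\psi\}=\phi_t\psi_y-\phi_y\psi_t$. For $u=c\sum\phi_j(t,y)e_j$ we have
\[
du\wedge du=-2c^2\sum\{\phi_i,\phi_j\}\,dt\wedge dy\wedge e_i\wedge e_j,
\]
summed over $(i,j)=(1,2),(2,0),(0,1)$. The Hodge stars of these three $8$-forms are $w^{-1}e_0$, $e_1$ and $e_2$, up to a common sign. For the appropriate choice of $c=\pm1/2$, equation \eqref{eq:main} becomes
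\begin{equation}\label{eq:red}
\begin{gathered}
\partial_t^2\phi_0-w^{-1}\partial_y(w\,\partial_y\phi_0)=w^{-1}\{\phi_1,\phi_2\},\\
(\partial_t^2-\partial_y^2)\phi_1=\{\phi_2,\phi_0\},\qquad(\partial_t^2-\partial_y^2)\phi_2=\{\phi_0,\phi_1\}.
\end{gathered}
\end{equation}
We work in the invariant class where $\phi_0,\phi_1$ are even in $y$ and $\phi_2$ is odd.

\subsection{The metric}
Consider blocks of integers $[k_0,k_1]$ with $k_1=2^{k_0}$. The first block has $k_0=4$, and the block after $[k_0,k_1]$ starts at $k_1+2$. On each block put
\[
b_k=2^{-k_1}\Big(\frac{(k-k_0+1)(k_1-k)}{k(k+1)}\Big)^{1/2},
\]
and put $b_k=0$ for all other $k\ge2$. In particular $b_{k_0-1}=b_{k_1}=0$. Define $b_1$ by $\sum_{k\ge1}k(k+1)b_k=0$. The sequence $b_k$ decays exponentially. For small $\theta$ let
\[
Y(y)=\cos y+\theta\sum_{k\ge1}b_k\cos(2k+1)y.
\]
The numbers $g_n=8\sum_{k\ge n}k(k+1)b_k$ satisfy $g_1=0$ and $g_n>0$ for $n\ge2$. We have
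\[
Y''+Y=\theta\sin y\sum_ng_n\sin2ny,\qquad-Y'=(1+\theta h(y))\sin y,
\]
with $h$ even and analytic. Define $w$ by $w(0)=1$ and
\[
\frac{w'}w=-\frac{Y''+Y}{Y'}=\frac{\theta\sum g_n\sin2ny}{1+\theta h}.
\]
The right side is odd, so $w$ is even, periodic and analytic. It tends to $1$ in $C^\infty$ as $\theta\to0$. By construction, $Y$ is an eigenfunction of $-w^{-1}\partial_y(w\,\partial_y)$ with eigenvalue $1$.

On even functions this operator has the Neumann spectrum of $[0,\pi]$. Its eigenvalues $0=E_0<E_1<\cdots$ are simple, hence analytic in $\theta$. At $\theta=0$, for $n\ge1$, we have $E_n=n^2$ and
\[
\partial_\theta E_n=\frac n\pi\int_0^{2\pi}\sum_lg_l\sin2ly\,\sin ny\cos ny\,dy=\frac{ng_n}2.
\]
So $E_n$ is not constant for $n\ge2$. Avoiding a countable set, we fix an arbitrarily small $\theta>0$ for which no $E_n$ with $n\ge2$ is an integer. Then $1$ is the only positive integer in the even spectrum, and its eigenspace is spanned by $Y$.

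\subsection{The resonant system}
Fix a block. Let $C_k=\cos kt\cos ky$ and $S_k=\cos kt\sin ky$. Consider the free solution $v=c\sum\phi_je_j$ with
\begin{equation}\label{eq:ansatz}
\phi_0=p\,Y\cos t,\qquad\phi_1=\sum_{k\text{ even}}\alpha_kC_k,\qquad\phi_2=\sum_{k\text{ odd}}\alpha_kS_k,
\end{equation}
where $k_0\le k\le k_1$. Let the real amplitudes $p,\alpha_k$ depend on a slow time $\tau$. We seek a corrector $\tilde v$, periodic in $t$, such that
\begin{equation}\label{eq:corr}
(\partial_t^2-\Delta_K)\tilde v=*(dv\wedge dv)-2\partial_t\partial_\tau v,
\end{equation}
where $d$ acts at fixed $\tau$. Direct computation gives
\begin{align*}
\{Y\cos t,C_k\}&=\tfrac k2\textstyle\sum_\pm\sin(k\pm1)t\,\big(Y'\cos ky\pm Y\sin ky\big),\\
\{S_l,Y\cos t\}&=\tfrac l2\textstyle\sum_\pm\sin(l\pm1)t\,\big(-Y'\sin ly\pm Y\cos ly\big),\\
\{C_k,S_l\}&=-\tfrac{kl}2\big(\sin(k+l)t\,\cos(k-l)y+\sin(k-l)t\,\cos(k+l)y\big).
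\end{align*}
So the right side of \eqref{eq:corr} is a finite sum $\sum_{n\ge1}h_n(y)\sin nt$. The equation can be solved if each $h_n$ is orthogonal to the eigenforms of mass $n$ in our class. These are $\cos ny\,e_1$ and $\sin ny\,e_2$, together with $Ye_0$ when $n=1$.

Let $\gamma_j=\theta j(j+1)b_j/4$. Suppose $|k-l|=1$ and $j=\min(k,l)$. The coefficient of $\sin lt\sin ly$ in the first line above is $-2\gamma_j$. The coefficient of $\sin kt\cos ky$ in the second line is $2\gamma_j$. In both, the contribution of the term $\cos y$ of $Y$ cancels. The coefficient of $\sin t$ in $\frac1\pi\int_0^{2\pi}\{C_k,S_l\}Y\,dy$ is $2(l-k)\gamma_j$. With $I=\frac1\pi\int_0^{2\pi}Y^2w\,dy$, the orthogonality conditions are therefore
\begin{equation}\label{eq:res}
k\dot\alpha_k=(-1)^{k+1}p\,(\gamma_{k-1}\alpha_{k-1}+\gamma_k\alpha_{k+1}),\qquad I\dot p=\sum_k(-1)^{k+1}\gamma_k\alpha_k\alpha_{k+1}.
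\end{equation}
No mode outside the block is resonantly forced, since $\gamma_{k_0-1}=\gamma_{k_1}=0$. For solutions of \eqref{eq:res}, equation \eqref{eq:corr} thus has a smooth solution $\tilde v$ which is a quadratic form in the amplitudes.

System \eqref{eq:res} conserves $\sum k\alpha_k^2$ and $Ip^2+\sum k^2\alpha_k^2$. Take $p(0)=1$, $k_0\alpha_{k_0}(0)^2=I/(2k_1)$, and $\alpha_k(0)=0$ for $k\ne k_0$. Then $\sum k^2\alpha_k^2\le I/2$, so $p\ge2^{-1/2}$ for all $\tau$. Put $\xi_k=\sqrt k\,\alpha_k$ for even $k$ and $\xi_k=i\sqrt k\,\alpha_k$ for odd $k$. In the time $\vartheta=\theta\,2^{-k_1-2}\int_0^\tau p$, the first equation becomes
\[
\partial_\vartheta\xi_k=i(J_{k-1}\xi_{k-1}+J_k\xi_{k+1}),\qquad J_k=\sqrt{(k-k_0+1)(k_1-k)}.
\]
This is the chain of \cite{CDEL}. With $n=k_1-k_0$, differentiation shows that its solution is
\[
\xi_{k_0+j}=\xi_{k_0}(0)\binom nj^{1/2}(i\sin\vartheta)^j(\cos\vartheta)^{n-j}.
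\]
Since $p\ge2^{-1/2}$, there is a time $\tau_*$ at which $\vartheta=\pi/2$. At that time
\begin{equation}\label{eq:final}
k_1^2\alpha_{k_1}(\tau_*)^2=I/2,\qquad\alpha_k(\tau_*)=0\quad(k\ne k_1).
\end{equation}

\subsection{Localization in $x$}
Given $N$ and $L$, choose a block with $k_1\ge L$. From now on the constants in $\ls$ may depend on the block and on $N$. Let $\chi\in C_c^\infty(B_1)$ satisfy $0\le\chi\le1$, with $\chi=1$ on $B_{1/2}$. As \eqref{eq:res} is quadratic, the amplitudes $\chi(X)\cdot(p,\alpha)(\chi(X)\tau)$ solve it for each $X\in\re^3$. Form $v$ and $\tilde v$ from these amplitudes, and for $0<a\le1\le R$ set
\[
u_{\rm app}=(av+a^2\tilde v)\big|_{\tau=at,\ X=x/R},\qquad t_*=\frac{\tau_*}a,\qquad\rho=a+\frac1R+\frac1{aR^2}.
\]
Let $\|h\|_*$ be the $H^6$ norm of the components of $h$ in the variables $(X,y,z)$. It is an algebra norm, since $6>10/2$. By \eqref{eq:corr}, on $[0,t_*]$ the form $u_{\rm app}$ solves \eqref{eq:main} with an error whose norm $\|\cdot\|_*$ is
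\[
\ls a^3+a^2R^{-1}+aR^{-2}=a^2\rho.
\]
The three terms come from the higher orders in $a$, from the $x$-derivatives in the nonlinearity, and from $\Delta_x$.

We take the data
\[
u_0=ac\,\chi(x/R)\big(Ye_0+\alpha_{k_0}(0)\cos k_0y\,e_1\big),\qquad u_1=dt\wedge\operatorname{div}u_0,
\]
where $(\operatorname{div}u_0)_{jk}=\nabla^i(u_0)_{ijk}$ on $\re^3\times K$. The choice of $u_1$ gives $d*u=0$ at $t=0$. Since $dt\wedge u_1=0$, the form $du(0)$ has no $dt$ component, so the pullback of $*du$ to $\{t=0\}$ vanishes. Also $du\wedge du=0$ at $t=0$, because the cross term contains a $5$-form in the four variables $(x,y)$. So the data are compatible.

Only derivatives of $\chi(x/R)$ contribute to $\operatorname{div}u_0$, so $\|u_1\|_*\ls a/R$. Since $k_1=2^{k_0}$, the numbers $k_0^N\alpha_{k_0}(0)$ are bounded independently of the block. Thus
\[
\|u_0\|_{H^N}+\|u_1\|_{H^{N-1}}\le C_NaR^{3/2},
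\]
with $C_N\ge1$ independent of the block. Choose $a=\ep/(C_NR^{3/2})$. The condition $AR^{-1/2}\le\ep\le1$ gives $R\ge A^2$ and $\rho\ls1/A$.

Let $u$ be the smooth local solution, and let $\mathcal E(t)=\|\nabla(u-u_{\rm app})(t)\|_*$, where $\nabla$ is the unscaled gradient. The operators $R\partial_x$ and $\m$ commute with the linear equation. So the energy inequality gives
\[
\mathcal E(t)\ls a\rho+\int_0^t\big(a\mathcal E+\mathcal E^2+a^2\rho\big)\,dt'.
\]
For large $A$, Gronwall's lemma and a continuity argument give $\mathcal E\ls a\rho$ up to time $t_*$. In particular $du$ stays bounded, so $u$ exists and is smooth on $[0,t_*]$.

The forms $dt\wedge\cos k_1y\,e_1$ and $\sin k_1y\,dy\wedge e_1$ have mass $k_1$, while $Ye_0$ and $dY\wedge e_0$ have mass $1$. The $L^2(K)$ norm of $d(C_{k_1}e_1)$ is $k_1$ times an absolute constant, at every time. Applying \eqref{eq:final} on $|x|\le R/2$, we obtain
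\[
\|1_{\{k_1\}}(\m)\,du(t_*)\|_{L^2}\ge(c_0-C\rho)\,aR^{3/2},
\]
where $c_0>0$ does not depend on the block. For large $A$ the right side is at least $c_0\ep/(2C_N)$. This proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cr:sharp}]
For (1), take $N\ge s$ and $\ep=AR^{-1/2}$. We may assume $\sigma\ge0$. The weighted norm of the data is $O(AR^{\sigma-1/2})$, which tends to $0$ as $R\to\infty$. The ratio $\|\nabla u(t_*)\|_{H^{s-1-\delta}}/\|\nabla u(0)\|_{H^{s-1}}$ is at least a constant times $L^{s-1-\delta}$, and $L$ is arbitrary.

For (2), assume $\ep\le1$. For each $j\ge1$ apply Theorem \ref{th:sharp} with regularity $N+j$, size $2^{-j}\ep$, and $L_j$ so large that $c_{N+j}L_j^{1/j}2^{-j}\ep\ge j$. Let $t_j$ be the resulting time. Translate the data in $x$ so that the $i$-th and $j$-th supports are more than $2(t_i+t_j)$ apart, and add them. The sum is compatible, lies in $H^\infty$, and has norm at most $\ep$. Suppose its smooth solution is global. By finite speed of propagation, at time $t_j$ it agrees with the $j$-th solution on the domain of influence of the $j$-th datum. Hence $\|\m^rdu(t_j)\|_{L^2}\ge j$ whenever $j\ge1/r$.
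\end{proof}

\end{document}
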